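\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prb}{Problem}
\newtheorem*{conjch}{Chen--Huang Conjecture}
\newcommand{\ff}{\mathcal F}
\newcommand{\cc}{\mathcal C}
\newcommand{\yy}{\mathcal Y}
\newcommand{\T}{\mathcal T}

\title{Equitable colorings of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For which $m$ can the $k$-element subsets of an $n$-element set be split into $m$ intersecting families whose sizes differ by at most one? In 2008, Chen and Huang conjectured that if $m$ has this property, then so does every larger integer. We prove their conjecture for all $n$ once $k$ exceeds an absolute constant, which leaves only finitely many pairs $(n,k)$ open. We also study the least such $m$ for large $k$. It equals the chromatic number $n-2k+2$ of the Kneser graph up to a sharp threshold at $n=(3+o(1))k^2$, and it reaches $n-k+1$ at $n=(1+o(1))k^3$. For $2k^2\le n\le k^3/32$ it equals $n-k+1-\Theta\big(\frac{k^3}{n}\ln\frac n{k^2}\big)$.
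\end{abstract}

\maketitle

\section{Introduction}
Let $k\ge2$ and $n\ge 2k+1$ be integers. The vertices of the {\it Kneser graph} $KG_{n,k}$ are the $k$-subsets of $[n]:=\{1,\ldots,n\}$, and two of them are adjacent if they are disjoint. A proper $m$-coloring of this graph is thus a partition of $\binom{[n]}k$ into $m$ intersecting families. By the theorem of Lov\'asz \cite{L}, the least possible number of colors is $n-2k+2$.

A proper coloring is {\it equitable} if the sizes of any two color classes differ by at most one. Unlike ordinary colorability, equitable colorability may be lost when a color is added. For example, $K_{3,3}$ has an equitable $2$-coloring but no equitable $3$-coloring. There are therefore two parameters to consider. The {\it equitable chromatic number} $\chi_=(n,k)$ is the least $m$ for which $KG_{n,k}$ has an equitable $m$-coloring. The {\it equitable chromatic threshold} $\chi_=^*(n,k)$ is the least $m$ such that it has an equitable $m'$-coloring for every $m'\ge m$. Chen and Huang \cite{CH} proved the last inequality in
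\begin{equation}\label{eqrange}
n-2k+2\le\chi_=(n,k)\le\chi_=^*(n,k)\le n-k+1
\end{equation}
and suggested that the middle one is never strict.

\begin{conjch}[\cite{CH}]
For all $k\ge2$ and $n\ge 2k+1$ we have $\chi_=(n,k)=\chi_=^*(n,k)$.
\end{conjch}

Chen and Huang determined both parameters, and so verified the conjecture, for $k=2$, for $k=3$ and for $n=2k+1$. Fidytek, Furma\'nczyk and \.Zyli\'nski \cite{FFZ} also found $\chi_=(n,k)$ for $k\le3$ and studied the case of $n$ large with respect to $k$. For $n\ge k^3$ the conjecture is a quick consequence of the Hilton--Milner theorem (see Proposition~\ref{proplarge}). We know of no general result for $2k+1<n<k^3$ beyond \eqref{eqrange}. Our main theorem covers this whole range for large $k$.

\begin{thm}\label{thm1}
There is an absolute constant $k_0$ such that $\chi_=(n,k)=\chi_=^*(n,k)$ for all $k\ge k_0$ and all $n\ge 2k+1$.
\end{thm}

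Thus the conjecture can fail only for the finitely many pairs with $4\le k<k_0$ and $n<k^3$. We do not settle these pairs.

The rest of this section describes our results on the value of $\chi_=(n,k)$. Section~\ref{secprel} collects the tools. Section~\ref{secconc} contains the two concentration arguments behind Theorem~\ref{thm1}, which is proved in Section~\ref{secmain}. The other theorems are proved in Section~\ref{secvalue}.

\subsection{The value of the equitable chromatic number}
Our second theorem finds the point at which equal class sizes start to cost additional colors.

\begin{thm}\label{thm2}
Fix $\varepsilon\in(0,1]$ and let $k$ be sufficiently large. If $2k+1\le n\le(3-\varepsilon)k^2$, then $\chi_=(n,k)=n-2k+2$. If $n\ge(3+\varepsilon)k^2$, then $\chi_=(n,k)>n-2k+2$.
\end{thm}

A related transition was found by Kiselev and Kupavskii \cite{KK}. They showed that for $n>(2+o(1))k^2$ every proper $(n-2k+2)$-coloring has a class whose members share a point.

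To describe what happens above the threshold, put
$$\sigma(n,k):=n-k+1-\chi_=(n,k).$$
By \eqref{eqrange}, we have $0\le\sigma(n,k)\le k-1$.

\begin{thm}\label{thm3}
If $k$ is sufficiently large and $2k^2\le n\le k^3/32$, then
\begin{equation}\label{eqsigma}
\frac1{200}\cdot\frac{k^3}n\ln\frac n{k^2}\le\sigma(n,k)\le30\cdot\frac{k^3}n\ln\frac n{k^2}.
\end{equation}
Moreover, for fixed $\varepsilon>0$ and large $k$, we have $\sigma(n,k)\ge1$ if $n\le(1-\varepsilon)k^3$, while $\sigma(n,k)=0$ if $n\ge k^3$.
\end{thm}

\section{Preliminaries}\label{secprel}
We write $N:=\binom nk$ and $\mu(\ff):=|\ff|/N$ for $\ff\subset\binom{[n]}k$. The {\it star} with center $x$ consists of all $k$-sets containing $x$. A list of families is {\it exhaustive} if its union is $\binom{[n]}k$.

We begin with the easy range, for which we claim no novelty. The Hilton--Milner theorem \cite{HM} says that an intersecting family in $\binom{[n]}k$ with no common point has at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members.

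\begin{prop}\label{proplarge}
If $k\ge2$ and $n\ge k^3$, then $\chi_=(n,k)=\chi_=^*(n,k)=n-k+1$.
\end{prop}
\begin{proof}
Suppose that there is an equitable coloring with $m\le n-k$ colors. No $n-k$ stars are exhaustive, so some class has no common point. This class has at most $k\binom{n-2}{k-2}+1$ members. However,
$$\frac Nm\ge\frac{n}{k(k-1)}\binom{n-2}{k-2}\ge\frac{k^2}{k-1}\binom{n-2}{k-2}\ge k\binom{n-2}{k-2}+2,$$
a contradiction. Now apply \eqref{eqrange}.
\end{proof}

From now on $k$ is large and $n\le k^3$. In particular, $N\ge n^3$. Every class $\cc$ of an equitable coloring with $m\le n-k$ colors then satisfies
\begin{equation}\label{eqclass}
|\cc|\ge N/m-1\ge N/n.
\end{equation}
All our colorings come from the following standard rounding argument.

\begin{lem}\label{lemhall}
Let $\ff_1,\ldots,\ff_m\subset\binom{[n]}k$ be intersecting families such that
\begin{equation}\label{eqhall}
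\mu\Big(\bigcup_{j\in J}\ff_j\Big)\ge\frac{|J|}m\qquad\text{for all }J\subset[m].
\end{equation}
Then $KG_{n,k}$ has an equitable $m$-coloring.
\end{lem}
\begin{proof}
Take $m$ copies of each $k$-set $A$ and $N$ copies of each index $j$, and join the copies of $A$ to those of $j$ if $A\in\ff_j$. By \eqref{eqhall} and Hall's theorem, this graph has a perfect matching. Hence the $k$-sets can be assigned fractionally to families containing them, so that each family receives total weight $N/m$. By the integrality of flows, there is an integral assignment in which each family receives $\lfloor N/m\rfloor$ or $\lceil N/m\rceil$ sets.
\end{proof}

A {\it transversal} of a family is a set that meets all its members. The next lemma is the branching argument of Erd\H os and Lov\'asz \cite{EL}.

\begin{lem}\label{lembranch}
Let $\yy$ be a family of $k$-sets and let $S$ be a set with $|S|\le\ell$. At most $k^{\ell-|S|}$ inclusion-minimal transversals of $\yy$ of size $\ell$ contain $S$.
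\end{lem}
\begin{proof}
This is clear if $|S|=\ell$. If $S$ is a proper subset of a minimal transversal, then it misses some $Y\in\yy$. Every transversal containing $S$ contains one of the $k$ sets $S\cup\{y\}$ with $y\in Y$. Now use induction on $\ell-|S|$.
\end{proof}

We also need two known theorems. The first goes back to Frankl \cite{F}. In the form below, it follows from the case $u=3$ of the diversity theorem of Kupavskii and Zakharov \cite{KZ}.

\begin{thm}[\cite{F,KZ}]\label{thmdiv}
Let $k\ge3$ and $n>2k$. If $\cc\subset\binom{[n]}k$ is intersecting and $|\cc|>3\binom{n-2}{k-2}$, then some point lies in all but at most $\binom{n-4}{k-3}$ members of $\cc$.
\end{thm}

\begin{thm}[Thomass\'e and Yeo \cite{TY}]\label{thmty}
A $4$-uniform hypergraph with $u$ vertices and $b$ edges has a transversal of size at most $(5u+4b)/21$.
\end{thm}

For a finite set $X$, let $X(p)$ be the random subset that contains each point independently with probability $p$. We use the following standard facts.
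\begin{itemize}
\item[(P1)] Harris' inequality \cite{H}. If events determined by independent bits are all increasing, or all decreasing, then the probability of their intersection is at least the product of their probabilities.
\item[(P2)] The Chernoff bounds \cite[Chapter 2]{JLR}. A binomial or hypergeometric variable $\xi$ with mean $\lambda$ satisfies $\Pr[\xi\le\lambda-t]\le e^{-t^2/(2\lambda)}$ for $t\ge0$, and $\Pr[\xi\ge2\lambda]\le e^{-\lambda/3}$.
\item[(P3)] If an increasing or decreasing property holds for a proportion $\beta$ of the $j$-subsets of $X$, then it holds for $X(j/|X|)$ with probability at least $\beta/2$. This is because $j$ is a median of the size of this random set.
\item[(P4)] If $p\le1/2$, then $X(p)$ belongs to a given intersecting family with probability at most $p$ \cite{AK}.
\item[(P5)] If $A$ is a uniformly random $k$-set and the sets $V_i$ are pairwise disjoint, then
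$\Pr\big[|A\cap V_i|\le a_i\text{ for all }i\big]\le\prod_i\Pr\big[|A\cap V_i|\le a_i\big]$. This follows from negative association \cite{JP}.
\end{itemize}

\section{A dense remainder needs many colors}\label{secconc}
Suppose that we remove some families from an exhaustive list of maximal intersecting families. We show that, unless many families were removed, the remaining ones still contain nearly all $k$-sets. Harris' inequality gives a lower bound on the probability that a random set escapes all the families. Such a set must have fewer than $k$ points, and the concentration of its size gives an upper bound.

\begin{lem}\label{lemdense}
Let $k$ be sufficiently large, $2k^2\le n\le k^3$ and $m\le n$. Let $\ff_1,\ldots,\ff_m$ be an exhaustive list of maximal intersecting subfamilies of $\binom{[n]}k$, and let $I\subset[m]$. If at least $N/n$ of the $k$-sets lie in no $\ff_j$ with $j\notin I$, then
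$$|I|\ge\frac n{1000\ln^2n}.$$
\end{lem}
\begin{proof}
Let $\T_j$ be the family of minimal transversals of $\ff_j$ of size at most $k$. By maximality, a $k$-set lies in $\ff_j$ if and only if it contains a member of $\T_j$. The family $\T_j$ is intersecting, since two disjoint members would extend to disjoint $k$-sets.

Put $L:=\lceil3\ln n\rceil$ and $p_0:=k/n$, and define $\rho$ by $1-(1-\rho)^L=p_0$. Let $W_0,\ldots,W_L$ be independent copies of $[n](\rho)$, and let $W$ be their union. Then $W$ is distributed as $[n](p)$, where
$$p=p_0+(1-p_0)\rho=1-(1-p_0)^{1+1/L}.$$
Since $\rho\ge p_0/L$, we have
\begin{equation}\label{eqp}
\Big(1+\frac1{2L}\Big)\frac kn\le p\le\Big(1+\frac1L\Big)\frac kn.
\end{equation}
In particular, $kp\le0.6$. We estimate the probabilities of three kinds of decreasing events.

First, let $\mathcal H$ consist of the members of $\bigcup_{j\notin I}\T_j$ of size at most $L$. The union of any $L$ of the sets $W_0,\ldots,W_L$ is distributed as $[n](p_0)$. By the assumption and (P3), it contains no member of $\mathcal H$ with probability at least $1/(2n)$. Every subset of $W$ of size at most $L$ lies in one of these $L+1$ unions. So (P1) gives
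$$\Pr[W\text{ contains no member of }\mathcal H]\ge(2n)^{-(L+1)}.$$

Second, by Lemma~\ref{lembranch}, the probability that $W$ contains a member of $\bigcup_j\T_j$ of size greater than $L$ is at most
$$m\sum_{\ell>L}(kp)^\ell\le1.5\,n\cdot0.6^L\le\frac12.$$

Third, by (P4), for each $i\in I$ the set $W$ contains no member of $\T_i$ with probability at least $1-p\ge e^{-4k/n}$.

Applying (P1) once more, we obtain
\begin{equation}\label{eqlower}
\Pr\Big[W\text{ contains no member of }\bigcup_{j=1}^m\T_j\Big]\ge(2n)^{-(L+2)}e^{-4k|I|/n}.
\end{equation}
As the list is exhaustive, this event forces $|W|<k$. By \eqref{eqp} and (P2), its probability is therefore at most $e^{-k/(16L^2)}$. Comparing this with \eqref{eqlower} and using $n\le k^3$, we get
$$\frac{4k|I|}n\ge\frac k{16L^2}-(L+2)\ln(2n)\ge\frac k{20L^2}.$$
Thus $|I|\ge n/(80L^2)\ge n/(1000\ln^2n)$.
\end{proof}

Call a point {\it rare} for $\cc\subset\binom{[n]}k$ if it lies in at most $\frac k{2n}|\cc|$ members of $\cc$.

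\begin{lem}\label{lemrare}
If $\mu(\cc)\ge1/n$, then at most $32\frac nk\ln(3n)$ points are rare for $\cc$.
\end{lem}
\begin{proof}
Let $B$ be the set of rare points and put $\lambda:=k|B|/n$. We may assume that $\lambda>0$. The average of $|A\cap B|$ over $A\in\cc$ is at most $\lambda/2$, so at least a third of the members of $\cc$ satisfy $|A\cap B|\le3\lambda/4$. By (P2), the proportion of all $k$-sets with this property is at most $e^{-\lambda/32}$. Hence $1/(3n)\le e^{-\lambda/32}$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{secmain}
For small $n$ we construct all the required colorings. For larger $n$ we do not know the optimal colorings, and we show instead how to add a color to an arbitrary one.

\begin{lem}\label{lemsmall}
Fix $\varepsilon\in(0,1]$. Let $k$ be sufficiently large and $2k+1\le n\le(3-\varepsilon)k^2$. Then $KG_{n,k}$ has an equitable $m$-coloring whenever $n-2k+2\le m\le n-k$.
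\end{lem}

\begin{lem}\label{lemstep}
Let $k$ be sufficiently large, $2k^2\le n\le k^3$ and $m\le n-k$. If $KG_{n,k}$ has an equitable $m$-coloring, then it has an equitable $(m+1)$-coloring.
\end{lem}

In view of \eqref{eqrange}, Theorem~\ref{thm1} follows from Lemma~\ref{lemsmall} for $n\le2k^2$, from Lemma~\ref{lemstep} for $2k^2\le n\le k^3$, and from Proposition~\ref{proplarge} for $n\ge k^3$. It remains to prove the two lemmas.

\subsection{Proof of Lemma~\ref{lemsmall}. Majorities in blocks}
Put $s:=n-k+1-m$. Then $1\le s\le k-1$ and $m\ge3$. Write $s=a_1+\ldots+a_m$, where the $a_i$ are nonnegative integers differing by at most one. Choose pairwise disjoint sets $V_i\subset[n]$ with $|V_i|=2a_i+1$. They leave $k-1-s$ points unused. We take the familiar majority families
$$\ff_i:=\Big\{A\in\binom{[n]}k:|A\cap V_i|>a_i\Big\},\qquad q_i:=\mu(\ff_i).$$
They are intersecting. They are also exhaustive, because a set with at most $a_i$ points in each $V_i$ has at most $s+(k-1-s)<k$ points. By (P5) and Lemma~\ref{lemhall}, it suffices to show that
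\begin{equation}\label{eqprod}
\prod_{i\in J}(1-q_i)\le1-\frac{|J|}m\qquad\text{for all }J\subsetneq[m].
\end{equation}
We shall use the following consequence of convexity:
\begin{equation}\label{eqconv}
\text{if }(1-q)^{M-1}\le\frac1M,\quad\text{then }(1-q)^j\le1-\frac jM\text{ for }0\le j\le M-1.
\end{equation}

\smallskip\noindent{\bf Case 1: $s>m$.} Here $n=k-1+s+m<3k$ and $n-2k<m$. The size $v:=|V_i|$ satisfies $v\le2s/m+3$, and hence $v\le5k/m$ and $v\le n/2$. For a uniformly random $k$-set $A$, the variable $|A\cap V_i|$ has mean
$$\frac v2-\frac{v(n-2k)}{2n}\ge\frac v2-2$$
and variance $v\frac kn\big(1-\frac kn\big)\frac{n-v}{n-1}\ge v/9$. Hypergeometric variables are asymptotically normal as their variance tends to infinity. So there is an absolute constant $v_0$ such that $q_i\ge0.45$ whenever $v\ge v_0$. If $v<v_0$, then $q_i\ge\Pr[V_i\subset A]\ge4^{-v_0}$ for large $k$. Thus $q_i\ge c:=4^{-v_0}$ in both cases.

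Choose $m_0$ so that $(1-c)^{m-1}\le1/m$ for all $m\ge m_0$. For such $m$, \eqref{eqprod} follows from \eqref{eqconv}. If $m<m_0$, then $s>k-m_0$, and all blocks have size at least $v_0$ for large $k$. Since $0.55^{m-1}\le1/m$ for $m\ge3$, we can again apply \eqref{eqconv}.

\smallskip\noindent{\bf Case 2: $s\le m$.} Now $m\ge(n-k)/2\ge n/4$. There are $s$ blocks of size three and $m-s$ blocks of size one. For the latter $q_i=k/n$, and for the former $q_i$ equals
$$q:=\frac{3k(k-1)}{n(n-1)}\Big(1-\frac{2(k-2)}{3(n-2)}\Big).$$
In particular, $q_i\ge k^2/n^2$ for all $i$. If $n\le k^{5/3}$, then $(m-1)k^2/n^2\ge k^{1/3}/5\ge\ln m$, and \eqref{eqconv} gives \eqref{eqprod}.

Suppose that $n>k^{5/3}$. Then $m=(1-o(1))n$, $kq=o(1)$ and $qm=(3-o(1))k^2/n\ge1+\varepsilon/4$. Let $J$ consist of $j_1$ blocks of size one and $j_2<k$ blocks of size three. We have
$$(1-q)^{j_2}\le1-j_2q(1-kq)\le1-\frac{j_2}m.$$
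Put $M:=m-j_2$. Then $j_1\le M-1$ and $(1-k/n)^{M-1}\le e^{-k/2}\le1/M$. By \eqref{eqconv}, the left-hand side of \eqref{eqprod} is at most
$$\Big(1-\frac{j_1}{m-j_2}\Big)\Big(1-\frac{j_2}m\Big)=1-\frac{|J|}m,$$
as required. \qed

\subsection{Proof of Lemma~\ref{lemstep}. Adding a star}
Let $\cc_1,\ldots,\cc_m$ be the color classes, and extend each $\cc_i$ to a maximal intersecting family $\ff_i\subset\binom{[n]}k$. Note that $m\ge n/2$ by \eqref{eqrange}. We claim that, for some $x\in[n]$, the families $\ff_1,\ldots,\ff_m$ and the star with center $x$ satisfy the condition of Lemma~\ref{lemhall} for $m+1$ colors.

Each $\cc_i$ has at least $N/m-1\ge N/(m+1)$ members, and the classes are disjoint. So the condition can fail only for a subcollection containing the star. Suppose that it fails for every $x$. Then for every $x$ there is a set $I_x\subset[m]$ such that more than $|I_x|N/(m+1)$ of the $k$-sets avoid $x$ and lie in no $\ff_j$ with $j\notin I_x$. Since the $\ff_j$ are exhaustive, $I_x$ is nonempty. Lemma~\ref{lemdense} therefore gives
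\begin{equation}\label{eqIx}
|I_x|\ge\frac n{1000\ln^2n}.
\end{equation}

The $k$-sets just counted lie in $\bigcup_{i\in I_x}\cc_i$. If $d_i(x)$ denotes the number of members of $\cc_i$ containing $x$, it follows that
$$\sum_{i\in I_x}d_i(x)<|I_x|\Big(\frac Nm+1-\frac N{m+1}\Big)\le|I_x|\frac N{m^2}.$$
By \eqref{eqclass}, at least half of the indices $i\in I_x$ thus satisfy
$$d_i(x)\le\frac{2N}{m^2}\le\frac{8N}{n^2}\le\frac k{2n}|\cc_i|.$$
For each of them, $x$ is rare for $\cc_i$. We count the pairs $(x,i)$ with $x$ rare for $\cc_i$ in two ways, using \eqref{eqIx} and Lemma~\ref{lemrare}:
$$\frac{n^2}{2000\ln^2n}\le32\,\frac{mn}k\ln(3n).$$
As $m\le n\le k^3$, this is false for large $k$. \qed

\section{Proofs of Theorems~\ref{thm2} and~\ref{thm3}}\label{secvalue}
The first assertion of Theorem~\ref{thm2} follows from Lemma~\ref{lemsmall}. For $n\ge k^3$, both theorems follow from Proposition~\ref{proplarge}. We next give the remaining constructions, and then the bounds in the other direction.

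\subsection{Colorings that consist mostly of stars}
\begin{lem}\label{lemstars}
Let $k$ be sufficiently large, $2k^2\le n\le k^3$ and $n-2k\le m\le n$. Suppose that an exhaustive list consists of $m-b$ stars with distinct centers and $b\le k/4$ further intersecting families. If, for every $j$, any $j$ of the further families have union of measure at least $j/m$, then $KG_{n,k}$ has an equitable $m$-coloring.
\end{lem}
\begin{proof}
We only need to check \eqref{eqhall} for a proper subcollection $J$ containing $t\ge1$ stars. The union of these stars has measure at least $1-e^{-kt/n}$. Also, $|J|\le t+k/4$ and $m\ge0.9n$. If $t\le n/k$, then the measure is at least $0.6kt/n\ge(t+k/4)/m$. If $n/k\le t\le n/2$, then it is at least $0.6\ge(t+k/4)/m$. If $t\ge n/2$, then it is at least $1-e^{-k/2}\ge1-1/m$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eqsigma}]
Choose $a=2^d$ with $4n/k^2\le a<8n/k^2$. Then $d\ge3$ and $a<k/4$. Put
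$$g:=\Big\lfloor\frac k{4a}\Big\rfloor\ge\frac k{8a},\qquad s:=\Big\lfloor\frac{gd}2\Big\rfloor,\qquad m:=n-k+1-s.$$

We use a standard set system with large transversal number. On the $2a$ points of $\mathbb F_2^d\times\{0,1\}$, take the sets $\{(v,i):\langle w,v\rangle=1\}$ for all nonzero $w\in\mathbb F_2^d$. There are $a-1$ sets, each of size $a$, and every point lies in at most $a/2$ of them. The first coordinates of the points of a transversal span $\mathbb F_2^d$, so every transversal has at least $d$ points.

Place $g$ disjoint copies of this system in a set $R\subset[n]$ of size $k-1+s$. Call the resulting sets $Y_1,\ldots,Y_b$, where $b\le k/4$. Choose distinct points $x_1,\ldots,x_b\notin R$, and define the intersecting families
$$\mathcal G_i:=\Big\{A\in\binom{[n]}k:\ Y_i\subset A,\ \text{ or }\ x_i\in A\text{ and }A\cap Y_i\ne\emptyset\Big\}.$$
Add to them the stars centered at the other $m-b$ points outside $R$.

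This list is exhaustive. Indeed, suppose that a $k$-set $A$ belongs to none of the families. Then $A\subset R\cup\{x_1,\ldots,x_b\}$. If $A$ contains exactly $j$ of the points $x_i$, then $Z:=R\setminus A$ has size $s-1+j$ and contains the $j$ corresponding sets $Y_i$. Counting incidences gives $ja\le|Z|a/2$, and hence $|Z|\le2s-2$. But $Z$ meets every $Y_i$, so $|Z|\ge gd\ge2s$, a contradiction.

Consider the members of $\mathcal G_i$ that contain $x_i$, exactly one point of $Y_i$, and no $x_j$ with $j\ne i$. These subfamilies are disjoint for different $i$. Since $a+b\le k/2$, each has measure at least
$$a\,\frac{k(k-1)}{n(n-1)}\Big(1-\frac{(k-2)k}{2(n-2)}\Big)\ge\frac{ak^2}{2n^2}\ge\frac1m.$$
Lemma~\ref{lemstars} now gives
$$\sigma(n,k)\ge s\ge\frac{gd}3\ge\frac{k^3}{192n}\log_2\frac{4n}{k^2},$$
which implies the required bound.
\end{proof}

We now know that $\sigma(n,k)\ge1$ for $n\le k^3/32$. For $k^3/32\le n\le(1-\varepsilon)k^3$, take a $k$-set $R$ and use the construction above with $b=1$, $Y_1=R$ and $m=n-k$. The list is exhaustive, since $\mathcal G_1$ contains all $k$-subsets of $R\cup\{x_1\}$. Also, $\mu(\mathcal G_1)=(1-o(1))k^3/n^2\ge1/m$. So Lemma~\ref{lemstars} gives $\sigma(n,k)\ge1$ in this range too.

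\subsection{A large set that sees few colors}
For the rest of this section, let $(3+\varepsilon)k^2\le n\le k^3$ and $p:=k/n$. Fix an equitable coloring $\cc_1,\ldots,\cc_m$ with $m=n-k+1-s$ and $s\ge1$.

By \eqref{eqclass}, each class has more than $3p^2N\ge3\binom{n-2}{k-2}$ members. Theorem~\ref{thmdiv} gives a point $x_i$ that lies in all but at most $p^3N\le N/(kn)$ members of $\cc_i$. We call $x_i$ the {\it center} of $\cc_i$. A star has $kN/n$ members, so a uniformly random $(k-1)$-subset $B$ of $[n]\setminus\{x_i\}$ satisfies
\begin{equation}\label{eqcenter}
\Pr\big[B\cup\{x_i\}\in\cc_i\big]\ge\frac1k\Big(1-\frac1k\Big).
\end{equation}

\begin{lem}\label{lemfree}
There is a set $U\subset[n]$ of size $u\ge k-1+s$ with the following property. If $I$ is the set of indices $i$ such that $\cc_i$ has a member contained in $U$, then $x_i\notin U$ for all $i\in I$, and
$$|I|\le3u-2(k-1+s).$$
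\end{lem}
\begin{proof}
Call a set {\it free} if there is no $i$ for which it contains both $x_i$ and a member of $\cc_i$. Let $U$ be a largest free set. Suppose that the classes have $c$ distinct centers. The points that are not centers form a free set, so $u\ge n-c\ge n-m=k-1+s$. The number of classes that share their center with another class is at most
$$2(m-c)\le2\big(u-(k-1+s)\big).$$

Let $I'$ consist of the indices $i\in I$ for which $x_i$ is the center of no other class. The set $U':=\{x_i:i\in I'\}$ is disjoint from $U$. For $i\in I'$, the intersecting family $\cc_i$ has a member inside $U$, and hence none inside $U'$. Thus $U'$ is free, and $|I'|=|U'|\le u$. Adding the two bounds proves the lemma.
\end{proof}

Fix these $U$ and $I$. For $i\in I$, put $\yy_i:=\cc_i\cap\binom Uk$. These families partition $\binom Uk$. Since $x_i\notin U$, the event in \eqref{eqcenter} implies that $B$ meets all members of $\yy_i$. Therefore,
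\begin{equation}\label{eqhit}
\Pr[B\text{ is a transversal of }\yy_i]\ge\frac1k\Big(1-\frac1k\Big)\qquad\text{for all }i\in I.
\end{equation}

\begin{proof}[Proof of the upper bound in \eqref{eqsigma}]
Put $\alpha:=n/k^2$. If $2\le\alpha\le150$, then the bound exceeds $k$ and there is nothing to prove. Let $\alpha\ge150$ and $s=\sigma(n,k)\ge1$. Put $y:=(u-k)/u$, and suppose that $y\ge12\ln\alpha/\alpha$.

By \eqref{eqhit} and (P3), the set $U(p)$ is a transversal of $\yy_i$ with probability at least $3/(8k)$. The set $Z:=U(y/2)$ can be coupled to contain the union of $r:=\lfloor y/(2p)\rfloor$ independent copies of $U(p)$. So it fails to be a transversal of $\yy_i$ with probability at most
$$e^{-3r/(8k)}\le2e^{-y\alpha/6}\le2/\alpha^2.$$
Since $|I|\le3u$, (P1) shows that $Z$ is a transversal of all the $\yy_i$ with probability at least $e^{-12u/\alpha^2}$. In that event $|U\setminus Z|<k$, and so $|Z|\ge yu$. By (P2), this has probability at most $e^{-yu/6}$. Hence $y\le72/\alpha^2$, contrary to our assumption.

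Thus $y<12\ln\alpha/\alpha\le1/2$. It follows that $u\le2k$ and $s-1\le yu\le24k\ln\alpha/\alpha$. As $k/\alpha\ge32$, we get $s\le30k\ln\alpha/\alpha$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm2}}
We keep the notation of the previous subsection, and we have to exclude $s=k-1$. The right-hand side of \eqref{eqhit} is at least $(3+\varepsilon/2)p$. Three common points of the members of $\yy_i$ would account for only $3p$. The next lemma shows that, after a sparse random set is deleted, there are usually four common points. Put $\delta:=1/50$, $\eta:=\delta/100$ and $Z:=U(\delta)$.

\begin{lem}\label{lemfour}
For each $i\in I$ there is a $4$-set $Q_i\subset U$ such that, with probability at least $1-\eta$, every member of $\yy_i$ disjoint from $Z$ contains $Q_i$.
\end{lem}
\begin{proof}
Choose constants $\ell_0\ge2$ and $M\ge2$, depending only on $\varepsilon$, such that
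$$\frac{8\ell^3}{\varepsilon\delta\,3^{\ell-1}}\le\eta\quad\text{for all }\ell>\ell_0,\qquad\text{and}\qquad(1-\delta^{\ell_0})^M\le\frac\eta4.$$
All transversals in this proof are minimal transversals of $\yy_i$, and so are subsets of $U$. If $Z$ contains a transversal, then the event in the lemma holds for any choice of $Q_i$. We may therefore assume that there are no $M$ pairwise disjoint transversals of size at most $\ell_0$.

Call a point $z$ {\it forced} if $\{z\}$ is a transversal, or if there are $M$ transversals of size at most $\ell_0$ any two of which meet exactly in $z$. If $z$ is forced, then with probability at least $1-\eta/4$ the set $Z\cup\{z\}$ contains a transversal. In that event, every member of $\yy_i$ disjoint from $Z$ contains $z$. Any four forced points can thus serve as $Q_i$, and we may assume that there are at most three.

Let $\T_\ell$ be the family of transversals of size $\ell$ with no forced point. The random set $B$ in \eqref{eqhit} contains a given $\ell$-set with probability at most $p^\ell$. In particular, it contains a forced point with probability at most $3p$. Hence
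\begin{equation}\label{eqweight}
\sum_{\ell\ge2}|\T_\ell|\,p^\ell\ge\frac{\varepsilon p}2.
\end{equation}

Let $2\le\ell\le\ell_0$. The union of a maximal collection of pairwise disjoint members of $\T_\ell$ has at most $M\ell$ points and meets every member. No point $z$ of this union is forced. By the same argument, there is a set of at most $M\ell$ points that meets $T\setminus\{z\}$ for all $T\in\T_\ell$ containing $z$. Every member of $\T_\ell$ thus contains one of at most $(M\ell)^2$ pairs, and Lemma~\ref{lembranch} gives $|\T_\ell|\le(M\ell)^2k^{\ell-2}$. Since $kp\le1/3$, the terms with $\ell\le\ell_0$ contribute $O(p^2)$ to \eqref{eqweight}.

Consequently, some $\ell>\ell_0$ satisfies $|\T_\ell|p^\ell\ge\varepsilon p/(4\ell^2)$, and hence
$$|\T_\ell|\ge\frac{\varepsilon(3k)^{\ell-1}}{4\ell^2}.$$
Lemma~\ref{lembranch} also gives $|\T_\ell|p^\ell\le3^{-\ell}$. As $p\ge k^{-2}$, this implies $\ell=O(\ln k)$. Let $\xi$ be the number of members of $\T_\ell$ contained in $Z$. By Chebyshev's inequality and Lemma~\ref{lembranch},
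$$\Pr[\xi=0]\le\frac{\operatorname{Var}\xi}{(\mathrm E\,\xi)^2}\le\frac1{|\T_\ell|}\sum_{t=1}^\ell\binom\ell tk^{\ell-t}\delta^{-t}\le\frac{2\ell k^{\ell-1}}{\delta|\T_\ell|}\le\frac{8\ell^3}{\varepsilon\delta\,3^{\ell-1}}\le\eta.$$
So $Z$ contains a transversal with probability at least $1-\eta$, and any $Q_i$ works.
\end{proof}

Suppose now that $s=k-1$. By Lemma~\ref{lemfree}, we have $u\ge2(k-1)$ and $|I|\le3u-4(k-1)$. The events in Lemma~\ref{lemfour} are increasing in $Z$. By (P1) and (P2), they all hold with probability at least
$$(1-\eta)^{3u}\ge e^{-6\eta u}>e^{-\delta u/3}\ge\Pr\big[|Z|\ge2\delta u\big].$$
Fix a set $Z$ with $|Z|<u/25$ for which they all hold. By Theorem~\ref{thmty}, some set $Z'\subset U$ meets every $Q_i$ and satisfies
$$|Z'|\le\frac{5u+4|I|}{21}\le\frac{17u-16(k-1)}{21}.$$
Then
$$|U\setminus(Z\cup Z')|\ge\Big(\frac4{21}-\frac1{25}\Big)u+\frac{16}{21}(k-1)\ge1.06(k-1)\ge k.$$
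Take a $k$-set $A\subset U\setminus(Z\cup Z')$. It belongs to some $\yy_i$ and avoids $Z$, so it contains $Q_i$. But $Q_i$ meets $Z'$, a contradiction. This proves Theorem~\ref{thm2}. \qed

\section{Concluding remarks}
We have not tried to optimize $k_0$. The proofs of Lemmas~\ref{lemdense} and~\ref{lemstep} need $k$ to exceed a large multiple of a power of $\ln n$. For this reason, the finitely many remaining cases of the Chen--Huang conjecture probably require a different argument.

The colorings in Section~\ref{secvalue} are built from set systems with few edges and large transversal number. This suggests that an exact formula for $\chi_=(n,k)$ between the two thresholds would involve Tur\'an-type numbers. An asymptotic answer may be within reach.

\begin{prb}
Is there a constant $c$ such that $\sigma(n,k)=(c+o(1))\frac{k^3}n\ln\frac n{k^2}$ whenever both $n/k^2$ and $k^3/n$ tend to infinity?
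\end{prb}

\end{document}
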